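# Homomorphisms from infinite products onto finitely generated groups, and quotients of ultraproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman gave a sufficient condition on a group $B$ for every surjection $\prod G_i\to B$ to depend, modulo the centre, on finitely many coordinates. For finitely generated $B$ we give a necessary and sufficient condition: $B$ has no finite nonabelian central factor. The main step is to show that every finitely generated quotient of a nonprincipal ultraproduct over $\omega$ is finite. We also show that the quotients of such ultraproducts are exactly the quotients of equationally compact groups, so this class does not depend on the ultrafilter. This answers three questions of Bergman.

## 1. Introduction

Write $\pi:B\to B/Z(B)$ for the quotient map. Call a homomorphism $f:\prod_{i\in I}G_i\to B$ *admissible* if $\pi f$ is surjective and $|I|$ is less than every uncountable measurable cardinal, if any exist. Say that $B$ has the *finite factorization property* (FF) if, for every admissible $f$, the map $\pi f$ factors through a finite subproduct.

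A subgroup $H\le B$ is a *central factor* if $B=H\,C_B(H)$. Following Corson, a *ui-group* is a homomorphic image of an ultraproduct of groups with respect to a nonprincipal ultrafilter on $\omega$.

### Previous results

Bergman's factorization theorem for groups [B, Theorem 13] says that $B$ has (FF) if the following two conditions hold.

- **(a)** Whenever $\pi f$ is surjective, it factors through a finite product of ultraproducts of the $G_i$.
- **(b)** For every nonabelian central factor $H$, some element of $\pi(H)$ lies in no subgroup of $\pi(H)$ that is a quotient of a nonprincipal ultrapower $\mathbb Z^\omega/\mathcal U$.

He proves (a) when $|B/Z(B)|<2^{\aleph_0}$ [B, Theorem 2 and Corollary 3]. Condition (b) is restrictive: it fails for every nonabelian torsion group.

Bergman asked whether an infinite finitely generated Burnside group, or an infinite finitary symmetric group, can be a ui-group [B, Question 18]. He also asked whether the class of ultraproduct images is independent of the ultrafilter [B, Question 16, with a weaker form in Question 17]. See also [K, Problems 20.10 and 21.11].

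The strongest further results I know are these.

- Nikolov and Segal [NS2] proved that finitely generated quotients of compact Hausdorff groups are finite. Quotients of compact groups are ui-groups [B, Proposition 15], but the converse fails (Remark 10).
- Corson [C] proved that abelian ui-groups are cotorsion, and gave infinitely generated torsion groups that are not ui. He answered Question 17 positively under the extra set-theoretic hypothesis of near coherence of filters. He asked whether some group of finite exponent is not ui.
- Conner, Corson and Kent [CCK] proved that if a ui-group has cardinality below $2^{\aleph_0}$ and is residually of finite exponent, then each of its abelian subgroups has finite exponent. This excludes Grigorchuk's group, but no group of finite exponent.

### New results

**Theorem A.** *Let $B$ be a finitely generated group.*

1. *For every admissible $f$ there is a finite $J\subseteq I$ such that $\pi f(\prod_{i\notin J}G_i)$ is finite.*
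2. *$B$ has (FF) if and only if it has no finite nonabelian central factor.*

**Theorem B.**

1. *Every finitely generated ui-group is finite.*
2. *Every nonabelian chief factor of a countable ui-group is finite. In particular, no countably infinite simple group is ui.*
3. *The finitary symmetric group on an infinite set is not ui.*

*The same statements hold with ui-groups replaced by quotients of completely metrizable groups by dense normal subgroups.*

Thus both parts of Bergman's Question 18 have negative answers. Infinite Burnside groups answer Corson's question.

A group is *equationally compact* if every finitely solvable system of equations, with constants from the group and any number of unknowns, is solvable.

**Theorem C.** *For a group $B$ of any cardinality, the following are equivalent.*

1. *$B$ is a ui-group.*
2. *For every nonprincipal ultrafilter $\mathcal U$ on $\omega$, $B$ is a quotient of an ultraproduct with respect to $\mathcal U$.*
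3. *$B$ is a quotient of $\prod_{n\in\omega}G_n/\bigoplus_{n\in\omega}G_n$ for some groups $G_n$.*
4. *$B$ is a quotient of an equationally compact group.*

This answers Questions 16 and 17 positively in ZFC. It extends to all groups Bergman's description of the abelian case [B, Proposition 23]. It also shows that ui-groups are closed under arbitrary direct products, since equationally compact groups are.

For arbitrary targets we obtain the following. Its second hypothesis is implied by (b), by [B, Lemma 12] and Theorem C.

**Corollary D.** *Suppose $B$ satisfies (a). Then $B$ has (FF) provided that, for every nonabelian central factor $H$, the group $\pi(H)$ is not a quotient of an equationally compact group. If $Z(B)=1$, this condition is also necessary.*

Two deep results are used. The residually finite case of Theorem B(1) uses a theorem of Nikolov and Segal, and hence the classification of finite simple groups. Theorem C uses Sela's work on free groups. The central argument, in §3, is elementary.

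## 2. Towers of polynomial maps

A map $B^k\to B^l$ is *polynomial* if each coordinate is given by a group word with constants from $B$. A *tower* over $B$ is a sequence of polynomial maps
$$P_n:B^{k_{n+1}}\to B^{k_n}\qquad(n\in\omega).$$
A *thread* is a sequence $(x_n)$ with $x_n=P_n(x_{n+1})$ for all $n$. Say that $B$ has *property (H)* if every tower over $B$ has a thread.

This is a several-variable version of the Higman completeness of Herfort and Hojka [HH], which Corson [C] applied to ultraproducts. The limiting argument in the next lemma is of a standard kind; compare [C, CCK].

**Lemma 1.** *Property (H) passes to quotients. If $G$ is a completely metrizable group and $N$ is a dense normal subgroup, then $G/N$ has (H). In particular, every ui-group has (H).*

*Proof.* For the first assertion, lift the constants.

For the second, fix compatible complete metrics on the finite powers of $G$. Given a tower $(P_n)$ over $G/N$, choose polynomial lifts $Q_n$ over $G$ recursively. A lift may be multiplied by any constant in $N^{k_n}$, so we can make $Q_n(1)$ as close to $1$ as we wish. By continuity we can arrange that
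$$d\big(Q_j\circ\dots\circ Q_n(1),\;Q_j\circ\dots\circ Q_{n-1}(1)\big)<2^{-n}\qquad(j<n).$$
The limits $x_j=\lim_n Q_j\circ\dots\circ Q_n(1)$ then exist and satisfy $x_j=Q_j(x_{j+1})$. Their images modulo $N$ form a thread.

Finally, a countable product of discrete groups is completely metrizable. The kernel of its map to a nonprincipal ultraproduct contains the dense subgroup $\bigoplus G_n$. ∎

It therefore suffices to prove the three parts of Theorem B for groups with (H).

## 3. Nonabelian chief factors

**Theorem 2.** *Every nonabelian chief factor of a countable group with (H) is finite.*

Suppose a countable group has an infinite nonabelian chief factor. Dividing by the centralizer of that factor gives a countable group $B$ with an infinite minimal normal subgroup $M$ such that
$$M=[M,M],\qquad C_B(M)=1.$$
Every nontrivial normal subgroup of $B$ contains $M$. We construct a tower over $B$ without a thread.

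### 3.1. Interpolation

Call $Z\subseteq B$ *algebraic* if it is a finite union of fibres of polynomial maps $B\to B$. Finite sets are algebraic. The commutator device in the next proof goes back to Maurer and Rhodes [MR].

**Lemma 3.** *If $Z$ is algebraic, $y\in B\setminus Z$ and $h\in M$, there is a polynomial map $e:B\to M$ with $e(y)=h$ and $e|_Z=1$. Consequently, every function from a finite subset of $B$ to $M$ extends to a polynomial map $B\to M$.*

*Proof.* Let $N(Z)$ be the set of values at $y$ of the polynomial maps $B\to M$ that are trivial on $Z$. It is a normal subgroup of $B$ contained in $M$, and $N(\emptyset)=M$.

Suppose $Z=p^{-1}(c)$. Choose $m\in M$ not commuting with $p(y)c^{-1}\ne1$. The map $x\mapsto[p(x)c^{-1},m]$ shows that $N(Z)\ne1$, so $N(Z)=M$. For unions, use
$$N(Z\cup Z')\supseteq[N(Z),N(Z')]$$
and $M=[M,M]$. The last assertion follows by multiplying maps of the kind just constructed. ∎

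**Lemma 4.** *Let $Z$ be algebraic, $y\in B\setminus Z$, $u^*\in M^r$, and let $U\subseteq M^r$ be finite. There are a polynomial map $S:B\times B^s\to M^r$ and tuples $v_u\in M^s$ $(u\in U)$ such that*

- *$S(y,v)=u^*$ for all $v\in B^s$;*
- *$S(x,1)=u^*$ for all $x\in B$;*
- *$S(x,v_u)=u$ for all $x\in Z$ and $u\in U$.*

*Proof.* As $M^r$ is perfect, we can write $(u^*)^{-1}u=\prod_l[g_{u,l},h_{u,l}]$ with $g_{u,l},h_{u,l}\in M^r$. By Lemma 3 there are polynomial maps $e_{u,l}:B\to M^r$ equal to $1$ at $y$ and to $g_{u,l}$ on $Z$. Put
$$S(x,v)=u^*\prod_{u\in U}\prod_l\,[e_{u,l}(x),t_{u,l}],\qquad v=(t_{u,l}),\quad t_{u,l}\in B^r.$$
To define $v_u$, set $t_{u,l}=h_{u,l}$ for all $l$, and set all other entries equal to $1$. ∎

We now distinguish two cases.

### 3.2. First case

*Assume that some polynomial map $p:B\to B$ satisfies $1<|p(M)|<\infty$.*

Choose two elements of $M$ with different $p$-values, and a polynomial map $e:B\to M$ fixing both. Then $q=p\circ e$ has finite image on $B$ and is nonconstant on $M$.

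For $V\subseteq B$ and $h\in M$, let $\chi_{V,h}$ be the function equal to $h$ on $V$ and to $1$ elsewhere. Let $\mathcal A$ consist of the sets $V$ for which $\chi_{V,h}$ is polynomial for every $h\in M$. We have
$$\chi_{B\setminus V,h}=h\,\chi_{V,h}^{-1},\qquad[\chi_{V,h},\chi_{V',h'}]=\chi_{V\cap V',[h,h']}.$$
Since $M$ is perfect, $\mathcal A$ is a Boolean algebra. It is invariant under left and right translations. By Lemma 3, applied to the finite set $q(B)$, it contains the fibres of $q$.

The relation of belonging to the same members of $\mathcal A$ is therefore a congruence on $B$. The corresponding normal subgroup does not contain $M$, so it is trivial. Hence $\mathcal A$ separates points.

Enumerate $B=\{a_0,a_1,\dots\}$. We construct sets $B=E_0\supseteq E_1\supseteq\cdots$ in $\mathcal A$ with $a_n\notin E_{n+1}$. We also construct polynomial retractions $r_n:B\to E_n$ such that $r_n(x)\in xT_n$ for all $x$, where $T_n\subseteq M$ is finite. Start with $r_0=\mathrm{id}$.

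Given $r_n$, note that it is finite-to-one and preserves cosets of $M$. So $E_n\cap a_nM$ is infinite, and we can choose $1\ne h\in M$ with $a_nh\in E_n$. Choose $V_0\in\mathcal A$ containing $a_n$ but not $a_nh$, and put
$$V=V_0\cap(E_n\setminus V_0)h^{-1}.$$
Then $a_n\in V$ and $Vh\subseteq E_n\setminus V$. We may therefore take
$$E_{n+1}=E_n\setminus V,\qquad r_{n+1}(x)=r_n(x)\,\chi_{V,h}(r_n(x)).$$

Suppose $x_n=r_n(x_{n+1})$ for all $n$. Then $x_{n+1}\in E_{n+1}\subseteq E_n$, so $x_n=x_{n+1}$. Hence $x_0\in\bigcap E_n=\emptyset$. The tower $(r_n)$ has no thread.

### 3.3. Second case

*Assume that the first case does not hold.* Changing one coordinate at a time gives:

$(*)$ A polynomial map $B^r\to B$ that is nonconstant on $M^r$ takes infinitely many values on $M^r$.

Enumerate $M=\{b_0,b_1,\dots\}$. We build equations $x_j=p_j(x_{j+1},u_j)$ with auxiliary variables $u_j$. For each value of $x_{k+1}$ we keep available a choice of the auxiliary variables that gives $x_0\ne b_k$. At the same time we gradually make $x_0$ independent of those variables.

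A *chain of length $n$* consists of polynomial maps and nonempty finite sets
$$p_j:B\times B^{r_j}\to M,\qquad U_j\subseteq M^{r_j}\qquad(0\le j<n).$$
The elements of $U_j$ are the *options at level $j$*. Let $k<n$. Given $x_{k+1}=x$ and tuples $u_0,\dots,u_k$, the equations
$$x_j=p_j(x_{j+1},u_j)\qquad(j=k,\dots,0)$$
define a *run*. Its *output* $x_0$ is denoted $\Psi_k(x;u_0,\dots,u_k)$. Put $\Psi_{-1}(x)=x$.

The chain is *good* if it satisfies both of the following.

- **(G1)** For all $k<n$ and $x\in M$, there are options $u_0,\dots,u_k$ with $\Psi_k(x;u_0,\dots,u_k)\ne b_k$.
- **(G2)** There are options $w_0,\dots,w_{n-1}$ for which $x\mapsto\Psi_{n-1}(x;w_0,\dots,w_{n-1})$ is nonconstant on $M$.

The chain of length $0$ is good.

A *refinement* of a chain of length $n$ is a chain of length at least $n$ whose first $n$ maps have the form
$$p'_j(x,v)=p_j(x,S_j(x,v)),$$
where $S_j$ is a polynomial map sending $M\times M^{r'_j}$ into $M^{r_j}$.

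A pair $(k,b)$, with $k<n$ and $b\in M$, is *settled* if $\Psi_k(b;\cdot)$ is constant on $M^{r_0}\times\dots\times M^{r_k}$. A settled pair remains settled in every refinement.

**Lemma 5.** *A good chain of length $n$ has a good refinement of length $n+1$ in which each $S_j$ takes all of its values in $M^{r_j}$.*

*Proof.* By Lemma 3, there is a polynomial map $e:B\to M$ fixing every coordinate of every option. For $j<n$, let $S_j(x,v)$ be the result of applying $e$ to each coordinate of $v$, and keep the options $U_j$. This changes no run that uses options.

Let $\Phi$ be the nonconstant map in (G2). Choose $c,c'\in M$ with $\Phi(c)\ne b_n$ and $\Phi(c')\ne\Phi(c)$. Choose $1\ne z\in M$, and apply Lemma 4 with $Z=\{z\}$, $y=1$, $u^*=c$ and $U=\{c'\}$. Let $p_n$ be the resulting map and let $U_n=\{1,v_{c'}\}$.

The option $1$ sends every input to $c$, which gives (G1) for $k=n$. The option $v_{c'}$ sends $1$ to $c$ and $z$ to $c'$, which gives (G2). ∎

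**Lemma 6.** *Given a good chain of length $n$, an index $k<n$ and $b\in M$, there is a good refinement of length $n$ in which $(k,b)$ is settled.*

*Proof.* Assume $(k,b)$ is not already settled, and put $D=\{b_0,\dots,b_{n-1}\}$. By $(*)$ there are $u_j^*\in M^{r_j}$ $(j\le k)$, not necessarily options, such that
$$\Psi_k(b;u_0^*,\dots,u_k^*)\notin D.$$
Let $y_{k+1}=b,\ y_k,\dots,y_0$ be the corresponding run.

Take options $w_j$ as in (G2). By $(*)$, the runs that start at some $x_n\in M$ and use these options have infinitely many outputs. For each $j\le k$, all such runs with $x_{j+1}=y_{j+1}$ have the same output. So there are two such runs, $(z_j)$ and $(z'_j)$, with
$$z_0\ne z'_0,\qquad y_{j+1}\notin\{z_{j+1},z'_{j+1}\}\quad(0\le j\le k).$$

For $j\le k$ put
$$Z_j=\{x\in B:\Psi_j(x;u_0^*,\dots,u_j^*)\in D\}\cup\{z_{j+1},z'_{j+1}\}.$$
This set is algebraic and does not contain $y_{j+1}$. Apply Lemma 4 to $Z_j,\ y_{j+1},\ u_j^*,\ U_j$. Use the resulting map as $S_j$, with new options $1$ and $v_u$ $(u\in U_j)$. Leave the levels $j>k$ unchanged.

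*The pair $(k,b)$ is settled.* Since $S_j(y_{j+1},\cdot)=u_j^*$, every new run starting at $x_{k+1}=b$ is the run $(y_j)$.

*(G2) holds.* Use $v_{w_j}$ at the levels $j\le k$ and $w_j$ at the other levels. These options reproduce both $(z_j)$ and $(z'_j)$.

*(G1) holds.* Let $l<n$ and $x\in M$. Take old options $u_0,\dots,u_l$ giving an output different from $b_l$. Run the new chain downwards from $x_{l+1}=x$. At a level $j>k$, use $u_j$. At a level $j\le k$, use $v_{u_j}$ as long as the input $x_{j+1}$ lies in $Z_j$. If this can be done at every level, we reproduce the old run.

Otherwise we reach a level $j\le k$ with $x_{j+1}\notin Z_j$. Use the option $1$ at that level and at all lower levels. The output is then $\Psi_j(x_{j+1};u_0^*,\dots,u_j^*)$, computed in the old chain. By the definition of $Z_j$ it lies outside $D$, so it differs from $b_l$. ∎

Start with the chain of length $0$. Apply Lemmas 5 and 6 repeatedly, so that Lemma 5 is used infinitely often and each pair $(k,b)\in\omega\times M$ is eventually settled.

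The *free variables* of a chain of length $n$ are $x_n,u_0,\dots,u_{n-1}$. Each step expresses the old free variables as polynomials in the new ones, through the equations $u_j=S_j(x_{j+1},v_j)$ and the equations of the new chain. We thus obtain a tower over $B$.

Suppose this tower has a thread. The thread gives a run of each chain, and these runs agree. So they define a single sequence $x_0,x_1,\dots$, which lies in $M$ because every $p_j$ is $M$-valued.

The values of all the auxiliary variables also lie in $M$. Indeed, this holds for any chain to which Lemma 5 is applied, and it passes from a refinement to the preceding chain.

Now $x_0=b_k$ for some $k$, and the pair $(k,x_{k+1})$ is settled in one of our chains. In that chain $\Psi_k(x_{k+1};\cdot)$ is constantly equal to $b_k$ on tuples from $M$. This contradicts (G1). Theorem 2, and with it Theorem B(2), is proved. ∎

**Corollary 7.** *Every homomorphism from a completely metrizable group onto a countably infinite simple group has open kernel.*

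*Proof.* By simplicity the kernel is closed or dense. Lemma 1 and Theorem 2 show that it is not dense. A closed subgroup of countable index is open, by Baire's theorem. ∎

## 4. The rest of Theorem B

### Finitely generated groups

We use the following theorem of Nikolov and Segal [NS1, Corollaries 1 and 2]. *If $K$ is a topologically finitely generated profinite group and $q\ge1$, then the subgroup $K^q$ abstractly generated by the $q$th powers is open, and its elements are products of boundedly many $q$th powers.* In the next proof, Cartesian powers of $K$ and its subgroups are written $K^{(k)}$.

**Lemma 8.** *A finitely generated residually finite group with (H) is finite.*

*Proof.* Suppose $B$ is infinite, finitely generated and residually finite. Its profinite completion $K$ is uncountable. Polynomial maps over $B$ extend continuously to $K$. Call a polynomial map $W:B^k\to B$ *large* if $W(K^{(k)})$ is uncountable.

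We claim that for every large $W$ and every $b\in B$, there is a polynomial map $V$ over $B$ such that $W\circ V$ is large and omits $b$.

Let $z\in K^{(k)}$ with $W(z)\ne b$. Every open normal subgroup of $K$ contains some $K^q$. So for some $q$, the map $W$ omits $b$ on the coset $z(K^q)^{(k)}$. This coset is open, so it contains some $c\in B^k$. For $m$ sufficiently large, $z$ is a value over $K$ of the polynomial map
$$V(y)=\big(c_i\,y_{i1}^q\cdots y_{im}^q\big)_{1\le i\le k}.$$
All values of $V$ lie in that coset, so $W\circ V$ omits $b$.

There are only countably many such maps $V$. The images over $K$ of the maps $W\circ V$ cover the uncountable set $W(K^{(k)})\setminus\{b\}$. So one of these maps is large, which proves the claim.

Start with the identity map, and apply the claim to each element of $B$ in turn. In the resulting tower, no element of $B$ is the first term of a thread. ∎

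*Proof of Theorem B(1).* Suppose an infinite finitely generated group has (H). By Zorn's lemma it has an infinite quotient $B$ all of whose nontrivial normal subgroups have finite index. This quotient has (H), so by Lemma 8 it is not residually finite.

The intersection $M$ of its nontrivial normal subgroups is therefore nontrivial. Thus $M$ is a minimal normal subgroup of finite index, and it is infinite and finitely generated. If $M$ were abelian, $B$ would be residually finite. So $M$ is an infinite nonabelian chief factor, contradicting Theorem 2. ∎

### Finitary symmetric groups

*Proof of Theorem B(3).* Let $B$ be the finitary symmetric group on an infinite set $X$, acting on the left. For each five-element set $Y\subseteq X$ we construct a polynomial map $P_Y:B\to B$ such that, for all $x$,
$$P_Y(x)\in x\,\mathrm{Sym}(Y)\quad\text{and}\quad P_Y(x)\text{ moves a point of }Y.$$

Choose a $5$-cycle $c$ and a transposition $\tau$ in $\mathrm{Sym}(Y)$, and put
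$$w(x)=(c\,x^{-1}\tau x)^{30}.$$
If $x^{-1}\tau x$ is not supported in $Y$, then $c\,x^{-1}\tau x$ has order $6$ or $10$, so $w(x)=1$. Otherwise $c\,x^{-1}\tau x$ has cycle type $(3,2)$ or $(4,1)$ on $Y$, and $w(x)$ is trivial or a double transposition, respectively. Thus $w(B)\subseteq\mathrm{Alt}(Y)$.

Both cycle types occur with $x\in\mathrm{Alt}(Y)$. Choose $\sigma,\sigma'\in\mathrm{Alt}(Y)$ with $w(\sigma)=1\ne w(\sigma')$. Since $\mathrm{Alt}(Y)$ is simple, some product $u$ of $\mathrm{Alt}(Y)$-conjugates of $w$ satisfies $u(\sigma')=(\sigma')^{-1}\sigma$ and $u(\sigma)=1$.

The self-map $s\mapsto s\,u(s)$ of the finite set $\mathrm{Sym}(Y)$ is therefore not injective, so it omits some $g$. Put $P_Y(x)=x\,u(x)\,g^{-1}$. If $P_Y(x)$ fixed $Y$ pointwise, then $x$ would preserve $Y$. Its restriction $s\in\mathrm{Sym}(Y)$ would satisfy $u(s)=u(x)$ and $s\,u(s)=g$, which is impossible.

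Now take disjoint five-element sets $Y_0,Y_1,\dots$, and suppose $x_n=P_{Y_n}(x_{n+1})$ for all $n$. Then $x_0\in x_n\mathrm{Sym}(Y_0\cup\dots\cup Y_{n-1})$, so $x_0$ agrees with $x_n$ on $Y_n$. Hence $x_0$ moves a point of every $Y_n$, contradicting finiteness of its support. So $B$ does not have (H). ∎

## 5. Proof of Theorem C

We use the following facts.

- All nonabelian free groups, of finite or infinite rank, have the same first-order theory $T$ [S1, KM].
- $T$ is stable [S2]. In particular, for no formula $\varphi(x,\bar y)$ is there an infinite binary tree of instances of $\varphi$ and their negations in which every branch is consistent.
- Diophantine formulas are equational in $T$ [S2, §2]; see also [PS, Theorem 2.4]. Here a *Diophantine formula* $\varphi(\bar x,\bar y)$ is an existentially quantified finite system of equations. The theorem says that in any model of $T$, the intersection of any family of sets $\varphi(\bar x,\bar b_i)$ equals the intersection of a finite subfamily, of size bounded in terms of $\varphi$.

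**Lemma 9.** *Every $\aleph_1$-saturated model $E$ of $T$ is equationally compact.*

*Proof.* Take a finitely solvable system over $E$. By Zorn's lemma, there is a maximal partial assignment of values to the unknowns after which the system remains finitely solvable.

Suppose an unknown $x$ is unassigned. Each finite subsystem gives a Diophantine condition on $x$, with parameters in $E$, by quantifying over the other unassigned unknowns. These conditions are finitely satisfiable. They are instances of countably many parameter-free formulas, and the instances of each formula can be replaced by finitely many of them.

By $\aleph_1$-saturation, some value of $x$ satisfies all the conditions. This contradicts maximality. So the assignment is total, and it is a solution. ∎

The implications $(2)\Rightarrow(1)\Rightarrow(3)$ are immediate.

**$(4)\Rightarrow(2)$.** Let $E$ be equationally compact. Introduce an unknown $x_a$ for each $a\in E^\omega/\mathcal U$, with the equations $x_ax_b=x_{ab}$ for all $a,b$, and $x_e=e$ for $e\in E$. By Łoś's theorem this system is finitely solvable in $E$. A solution is a retraction $E^\omega/\mathcal U\to E$.

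**$(3)\Rightarrow(4)$.** Choose a nonabelian free group $F$ with a surjection $(\alpha_n):F\to\prod G_n$. Let $E\succ F$ be $\aleph_1$-saturated. We adapt Shelah's construction of primary models [Sh, Chapter IV].

Consider the pairs $(A,s)$ in which $F\subseteq A\subseteq E$ and $s=(s_n):A\to F^\omega$ is a function extending the diagonal map, such that for every formula $\psi$ and every tuple $\bar a$ from $A$,
$$E\models\psi(\bar a)\quad\Longrightarrow\quad F\models\psi(s_n(\bar a))\ \text{ for all but finitely many }n.\tag{1}$$
The pair with $A=F$ qualifies. By Zorn's lemma, take a maximal pair.

We claim that every countable consistent set $p(x)$ of formulas over $A$ is realized in $A$.

Enumerate the parameter-free formulas as $\varphi_0(x,\bar y),\varphi_1(x,\bar y),\dots$, and put $p_0=p$. Given $p_i$, we can add finitely many instances of $\varphi_i$ or $\neg\varphi_i$ over $A$ to obtain a consistent set $p_{i+1}$ that decides every instance of $\varphi_i$ over $A$. Otherwise repeated splitting would produce a binary tree, contradicting stability.

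Thus $q=\bigcup p_i=\{\psi_0,\psi_1,\dots\}$ is countable and consistent, and it decides every formula in $x$ over $A$. Let $a\in E$ realize $q$, and suppose $a\notin A$.

Write $\psi_i^{(n)}$ for $\psi_i$ with $s_n$ applied to its parameters. By (1), for each $k$ the formulas $\psi_0^{(n)},\dots,\psi_k^{(n)}$ have a common solution in $F$ for almost all $n$. Choose $s_n(a)\in F$ to satisfy the longest satisfiable initial segment of $\psi_0^{(n)},\dots,\psi_n^{(n)}$. Then each $\psi_i^{(n)}(s_n(a))$ holds for almost all $n$.

If a formula $\chi(x)$ over $A$ holds of $a$, then for some $k$,
$$E\models\forall x\,(\psi_0\wedge\dots\wedge\psi_k\to\chi).$$
Applying (1) to this sentence shows that the extension of $s$ to $A\cup\{a\}$ satisfies (1). This contradicts maximality. So $a\in A$, and the claim follows.

By the claim and the Tarski–Vaught test, $A$ is an $\aleph_1$-saturated elementary subgroup of $E$. By Lemma 9 it is equationally compact. By (1), the map $a\mapsto(\alpha_n(s_n(a)))_n$ induces a homomorphism
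$$A\to\prod G_n\big/\bigoplus G_n.$$
Its restriction to $F$ is already surjective. ∎

**Remark 10.** For abelian groups one may replace "equationally compact" in Theorem C by "compact Hausdorff" [B, Proposition 23]. For general groups one may not. Let $F$ be free of rank two and $\mathcal U$ nonprincipal, and suppose a compact Hausdorff group $K$ maps onto $F^\omega/\mathcal U$.

A nontrivial commutator in a free group is not a square, and the same holds in the centreless group $F^\omega/\mathcal U$. So this group has no nontrivial divisible normal subgroup. The identity component of $K$ is divisible, so it maps trivially, and we may assume $K$ is profinite.

Apply [NS1] to the closed subgroup generated by lifts of the two generators of $F$. It follows that every product of squares in $F$ is a product of boundedly many squares in $F^\omega/\mathcal U$, and hence in $F$. This contradicts Rhemtulla's theorem that the word $x^2$ has infinite width in $F$ [R].

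## 6. The factorization theorems

Let $f$ be admissible, and write $G_S=\prod_{i\in S}G_i$ for $S\subseteq I$. The subgroups $f(G_S)$ and $f(G_{I\setminus S})$ commute, and together with $Z(B)$ they generate $B$. Hence $f(G_S)$ is a central factor of $B$. Also $\pi f(G_S)$ is a direct factor of $B/Z(B)$, because every element of $f(G_S)Z(B)\cap f(G_{I\setminus S})Z(B)$ is central. A central factor is abelian exactly when it is central.

Suppose $B$ satisfies (a), as every countable group does by [B, Corollary 3]. Then $\pi f$ factors through the product of the ultraproducts for some distinct ultrafilters $\mathcal U_1,\dots,\mathcal U_m$. If $\pi f$ is trivial there is nothing to prove, so assume $m\ge1$.

Choose a partition $I=S_1\sqcup\dots\sqcup S_m$ with $S_k\in\mathcal U_k$, and put $Q_k=\pi f(G_{S_k})$. On $G_{S_k}$, the map $\pi f$ factors through the single ultraproduct for $\mathcal U_k$.

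If $\mathcal U_k$ is nonprincipal, then it is not countably complete, by the bound on $|I|$. In that case $Q_k$ is a ui-group by [B, Lemma 10], which says that a quotient of an ultraproduct for a countably incomplete ultrafilter is ui.

Let $J$ be the finite set of points that generate the principal ultrafilters among the $\mathcal U_k$. Then
$$\pi f(G_{I\setminus J})\subseteq\prod_{\mathcal U_k\text{ nonprincipal}}Q_k.\tag{2}$$

In the other direction, we have the following observation.

$(\dagger)$ *If $B$ has a nonabelian central factor $H$ that is a ui-group, then $B$ fails (FF).*

Indeed, let $\phi:\prod_{n\ge1}G_n\to H$ be a surjection factoring through a nonprincipal ultraproduct. Put $G_0=C_B(H)$ and $f(c,g)=c\,\phi(g)$. Then $f$ is a surjective homomorphism onto $B$. Every subproduct $\prod_{n\ge N}G_n$ with $N\ge1$ has image $H$, which is not central.

*Proof of Corollary D.* By Theorem C, the hypothesis forces $Q_k=1$ whenever $\mathcal U_k$ is nonprincipal. So (2) gives (FF). When $Z(B)=1$, necessity follows from $(\dagger)$ and Theorem C. ∎

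*Proof of Theorem A.* Each $Q_k$ is a direct factor of a finitely generated group, so it is finitely generated. By Theorem B(1), it is finite when $\mathcal U_k$ is nonprincipal. Part 1 now follows from (2).

Finite groups are isomorphic to their ultrapowers, so $(\dagger)$ gives the "only if" direction of part 2.

Conversely, suppose some admissible $f$ witnesses the failure of (FF). By (2), there is $k$ such that $\mathcal U=\mathcal U_k$ is nonprincipal and $Q=Q_k$ is finite and nontrivial. Put $S=S_k$, and partition $S$ into sets $J_n\notin\mathcal U$ $(n\in\omega)$.

We claim that every element of $Q$ is the image of a torsion element of $f(G_S)$. Fix $g\in G_S$. Define a homomorphism $\theta:\mathbb Z^\omega\to f(G_S)$ by sending $(m_n)$ to the $f$-image of the element whose coordinate at $i\in J_n$ is $g_i^{m_n}$.

The image $A$ of $\theta$ is a countable abelian group. Write
$$A/\mathrm{tor}(A)=D\oplus R,$$
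with $D$ divisible and $R$ reduced. Countable reduced torsion-free abelian groups are slender (see [B, §5]). So the induced map $\mathbb Z^\omega\to R$ depends on only finitely many coordinates.

Consequently, with enough initial zeros, the element $a=\theta(0,\dots,0,1,1,\dots)$ maps into $D$. Thus $a=a_1^{|Q|}t$ for some $a_1\in A$ and $t\in\mathrm{tor}(A)$. No finite union of the $J_n$ lies in $\mathcal U$, so
$$\pi f(g)=\pi(a)=\pi(t).$$
This proves the claim.

Choose a torsion lift in $f(G_S)$ of each element of $Q$, and let $H$ be the subgroup they generate. The centre of $H$ has finite index, so $[H,H]$ is finite by Schur's theorem. The abelian group $H/[H,H]$ is generated by finitely many torsion elements. Hence $H$ is finite.

Finally, $HZ(B)=f(G_S)Z(B)$, so $H$ is a central factor of $B$. It is nonabelian because $\pi(H)=Q\ne1$. ∎
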